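# Local eigenvalue statistics for products of conjugate random quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the output of a Bell state through the tensor product of a Haar random quantum channel and its conjugate, when the input, output and environment dimensions are comparable. Collins and Nechita showed that this matrix has one large eigenvalue and that the others follow a Marchenko–Pastur law. We describe the spectrum at the scale of individual eigenvalues. The rescaled large eigenvalue converges almost surely, with an explicit correction. The second eigenvalue has GOE Tracy–Widom fluctuations around an explicitly shifted edge, and the bulk statistics are given by the $\mathrm{Sine}_1$ process. The proof combines a cumulant expansion in one column of the Stinespring isometry with operator norm bounds for the resulting diagrams.

## 1. Introduction

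Let $V:\mathbb C^d\to\mathbb C^n\otimes\mathbb C^k$ be a Haar distributed isometry and let $\Phi(X)=\operatorname{Tr}_k(VXV^*)$ be the associated quantum channel. Let $\Omega_d$ be the Bell state on $\mathbb C^d\otimes\mathbb C^d$. This paper concerns the eigenvalues $\lambda_1\ge\dots\ge\lambda_{n^2}$ of
$$Z=[\Phi\otimes\overline\Phi](\Omega_d)$$
in the regime $n\to\infty$, $k\sim cn$, $d\sim bn$, where $b,c>0$ are fixed.

Hayden and Winter [12] introduced this model. Its large eigenvalue drives their counterexamples to additivity, and the same mechanism appears in that of Hastings [11]. The following result is due to Collins and Nechita, in [8] for $d=n$ and in [7] for general $b$.

**Theorem 1.1.** *In probability, $(nk/d)\lambda_1\to1$. Almost surely, the empirical distribution of $k^2\lambda_2,\dots,k^2\lambda_{n^2}$ converges to the Marchenko–Pastur law of parameter $c^2$.*

The continuous part of this law has density
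$$\rho(x)=\frac{\sqrt{4c^2-(x-1-c^2)^2}}{2\pi x},\qquad (1-c)^2<x<(1+c)^2 .$$
Theorem 1.1 does not locate $\lambda_2$, since it allows $o(n^2)$ further outliers. Our main result is the following.

**Theorem 1.2.** *Let $k\sim cn$ and $d\sim bn$.*

1. *For every $\varepsilon>0$, almost surely,*
$$\lambda_1=\frac d{nk}+\frac1{n^2}+\frac1{k^2}+O(n^{-5/2+\varepsilon}),\qquad k^2\lambda_2\to(1+c)^2 .$$

2. *For every fixed $m$, the variables*
$$\frac{n^2k^2\lambda_{j+1}-(n+k)^2\left(1+\frac2d-\frac d{nk}\right)}{(n+k)\left(\frac1n+\frac1k\right)^{1/3}},\qquad 1\le j\le m,$$
*converge jointly in distribution to the $m$ largest points of the $\mathrm{Airy}_1$ process. In particular, $\lambda_2$ has GOE Tracy–Widom fluctuations.*

3. *For $(1-c)^2<x_0<(1+c)^2$, the points $\pi n^2\rho(x_0)(k^2\lambda_j-x_0)$ converge in distribution, for the vague topology, to the $\mathrm{Sine}_1$ process of intensity $1/\pi$.*

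The scaling in part 2 is that of a real $n^2\times k^2$ Wishart matrix [14], but the centering is different. Unless $b^2=2c$, the factor $1+2/d-d/(nk)$ moves the edge by order $n^{1/3}$ standard deviations. It was observed in [8] that the moments of $Z$ resemble those of an orthogonal model, although the invariance group is unitary. Parts 2 and 3 establish this at the microscopic level.

The closest later work concerns the singular values of realigned random states and of superoperators. Aubrun and Nechita [2] obtained a global law. Spectral gaps are studied in [9, 15, 18], and the inequalities of [5] give sharp norm bounds for sums of independent matrices. These results are at best accurate to leading order. To our knowledge, no fluctuation result for $\lambda_2$ and no local statistics were known for $Z$.

The difficulty is that $Z$ has size $n^2$ but depends on only $O(n^3)$ variables. It is the Gram matrix of a sum of $d$ dependent tensor products, and deleting one summand moves the edge by more than the Tracy–Widom scale. We therefore integrate by parts without deleting anything, and control the resulting diagrams through partial traces of the resolvent.

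Several ideas are borrowed. High moments of self-consistent equations are estimated as in [13, 16]. An edge shift caused by a fourth cumulant was found for sparse matrices by Lee and Schnelli [16]. Our basic diagram bound is a variant of an inequality of Buchholz [6]. The limiting processes are identified by a recent theorem of Bourgade and Huang [3], on which part 1 does not depend.

Section 2 sets up the model and recalls known tools. Section 3 develops the calculus, and Section 4 applies it to two a priori estimates. Section 5 derives loop equations, from which Theorem 1.2 is deduced in Section 6.

## 2. The matrix model and some known tools

### 2.1. Conventions

Put $N=nk$. Constants $C$ may depend on $b$, $c$ and other fixed parameters. We write $\operatorname{tr}$ for the normalized trace, $\|B\|_p=(\operatorname{tr}|B|^p)^{1/p}$, and $\|B\|$, $\|B\|_{HS}$ for the operator and Hilbert–Schmidt norms.

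An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $X\prec Y$ if $|X|\le n^\varepsilon Y$ w.o.p. for every $\varepsilon>0$. All variables that we integrate are bounded by a power of $n$, so exceptional events contribute $O(n^{-A})$ and are discarded. Estimates that are uniform in the spectral parameter hold for all its values simultaneously, by a union bound over a fine grid.

### 2.2. Realignment

Let $\mathcal H_n$ be the real Euclidean space of Hermitian $n\times n$ matrices. For a Hermitian $X$ on $\mathbb C^n\otimes\mathbb C^k$, define $R(X):\mathcal H_k\to\mathcal H_n$ by
$$\operatorname{Tr}(A\,R(X)B)=\operatorname{Tr}(X(A\otimes B)).$$
The map $R$ preserves Hilbert–Schmidt norms.

Let $P=VV^*$, and view the columns $v_i$ of $V$ as $n\times k$ matrices. Then $Z=d^{-1}TT^*$ with $T=\sum v_i\otimes\bar v_i$, while $R(P)B=\sum v_iB^Tv_i^*$. Hence $Z$ has the same spectrum as $d^{-1}R(P)R(P)^T$. Set
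$$\gamma=1+\frac2d-\frac dN,\qquad \nu=\sqrt{\frac N{\gamma d}},\qquad H=\nu\begin{pmatrix}0&R(P)\\R(P)^T&0\end{pmatrix}.$$
The eigenvalues $h_1\ge h_2\ge\cdots$ of $H$ satisfy $h_j^2=N\lambda_j/\gamma$ for $j\le\min(n^2,k^2)$.

Choose an orthonormal eigenbasis $\psi_j=(U_j,W_j)\in\mathcal H_n\oplus\mathcal H_k$ as follows. Kernel vectors have one zero component, and for them we put $j^*=j$. The other vectors come in pairs, with $\psi_{j^*}=(U_j,-W_j)$. Then
$$\sum_j|\operatorname{Tr}U_jA|^2=\|A\|_{HS}^2,\qquad \sum_jU_j^2=nI,\qquad \operatorname{Tr}U_jU_l=0\ \text{ unless } l\in\{j,j^*\},\tag{2.1}$$
and similarly for the $W_j$.

Fix a small $c_0>0$, and let $\mathbf S$ be the set of $z=E+i\eta$ with $c_0\le E\le1/c_0$ and $c_0/N\le\eta\le1$. Put $G=(H-z)^{-1}$, $y_j=(h_j-z)^{-1}$ and
$$g_1=\frac1k\sum y_jU_j^2,\qquad g_2=\frac1n\sum y_jW_j^2,\qquad \widehat G=\sum y_jU_j\otimes W_j .$$
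These matrices are linear functions of $G$. Let $u_i=\operatorname{tr}g_i$ and $u=(u_1+u_2)/2=\operatorname{Tr}G/(2N)$. The eigenvalue equation gives, for $B\in M_n(\mathbb C)$,
$$\operatorname{tr}\Big[\Big(\frac nk+zg_1\Big)B\Big]=\frac\nu N\operatorname{Tr}\big[P(B\otimes I)\widehat G\big].\tag{2.2}$$

Let $\sigma=\frac12(\frac kn+\frac nk)$ and $\delta=\frac12(\frac kn-\frac nk)$. Taking $B=I$ in (2.2) and in its analogue for $g_2$ shows that $u_{1,2}=u\pm\delta/z$, and that the right side equals $\sigma+zu$. Moreover,
$$\sigma+zu+u_1u_2=\Big(u+\frac z2\Big)^2-\Delta(z),\qquad \Delta(z)=\frac{(z^2-L^2)(z^2-L_-^2)}{4z^2},\tag{2.3}$$
where $L=(n+k)/\sqrt N$ and $L_-=|n-k|/\sqrt N$. At $(z,u)=(L,-L/2)$ one has $u_1u_2=1$.

### 2.3. Norm estimates

Let $P^\circ=P-(d/N)I$, and let $\Gamma$ denote partial transposition. The next lemma is a standard Gaussian comparison; see [10, 18].

**Lemma 2.1.** *W.o.p., $\|R(P^\circ)\|+\|(P^\circ)^\Gamma\|\le Cn^{-1/2}$ and $\|\operatorname{Tr}_kP\|+\|\operatorname{Tr}_nP\|\le C$.*

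*Proof.* Realize $P$ as the projection onto the span of independent standard complex Gaussian vectors $\xi_1,\dots,\xi_d$. Put $S=\sum\xi_i\xi_i^*$, so that $\mathbb E[S\mid P]=NP$. The partial traces of $S$ are Wishart matrices whose norms are $O(n^2)$ in $L^{2n}$. Jensen's and Markov's inequalities give the second claim.

The difference of $S$ and an independent copy has the law of $\sum(\xi_i\xi_i'^*+\xi_i'\xi_i^*)$, with $\xi'$ an independent copy of $\xi$. By Jensen's inequality, the first claim reduces to a bound on $Y=\sum\xi_i\otimes a_i$, where $a_i=\overline{\xi_i'}$ or $a_i=\xi_i'^*$, viewed as matrices. Wick's formula and the triangle inequality give
$$\mathbb E_\xi\operatorname{Tr}(YY^*)^p\le(n+k)\Big(\sum\|a_i\|^2\Big)^p\,\mathbb E\operatorname{Tr}(\xi_1\xi_1^*)^p .$$
With $p=n$, we get $\|Y\|=O(n^{3/2})$ in $L^{2n}$. Dividing by $N$ finishes the proof. ∎

Let $e=I_n/\sqrt n$ and $f=I_k/\sqrt k$, viewed in $\mathcal H_n\oplus\mathcal H_k$. By the lemma, w.o.p.,
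$$H=\mu(ef^T+fe^T)+H^\circ,\qquad \mu=\sqrt{d/\gamma},\qquad \|H^\circ\|\le C_0 .$$
Thus all eigenvalues lie in $[-C_0,C_0]$, except two at $\pm\mu+O(1)$. The identity $\mu\langle f,\psi_j\rangle=h_j\langle e,\psi_j\rangle-\langle H^\circ e,\psi_j\rangle$ and its counterpart for $e$ give
$$\sum_{|h_j|\le C_0}\big(\langle e,\psi_j\rangle^2+\langle f,\psi_j\rangle^2\big)\le C/n.\tag{2.4}$$

We use two control parameters, $\theta=n\Theta$ and $\chi$, defined by
$$\theta=n+\Big\|\sum|y_j|U_j^2\Big\|+\Big\|\sum|y_j|W_j^2\Big\|,\qquad \chi=\sum|y_j|\big(\langle e,\psi_j\rangle^2+\langle f,\psi_j\rangle^2\big).$$
By (2.4), on $\mathbf S$,
$$\chi\le C\Big(\frac1{\sqrt n}+\frac1{n\eta}\Big)\le Cn,\qquad \|Ge\|+\|Gf\|\le\frac C{\sqrt n\,\eta}.\tag{2.5}$$

### 2.4. Concentration and loop equations

Haar measure on $\mathcal U(N)$ satisfies a logarithmic Sobolev inequality with constant $C/N$ [17]. By [1], for smooth $\varphi$ and $p\ge2$,
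$$\|\varphi-\mathbb E\varphi\|_{L^p}\le C\sqrt{p/N}\,\big\||\operatorname{grad}\varphi|\big\|_{L^p}.\tag{2.6}$$

Next, let $s(w)=a+a'w+\sum_j(x_j-w)^{-1}$, where the $x_j$ are finitely many random real points and $a\in\mathbb R$, $a'\ge0$ are deterministic. For a polynomial $F$ in $s(w_1),\dots,s(w_m)$, with partial derivatives $\partial_aF$, put
$$\mathcal L_\omega(F)=\mathbb E\big[(s(w)^2-\omega+s'(w))F\big]+2\sum_{a=1}^m\mathbb E\Big[\partial_{w_a}\Big(\frac{s(w)-s(w_a)}{w-w_a}\Big)\partial_aF\Big].$$
We use the following special case of [3, Theorems 1.9 and 1.12].

**Theorem 2.2 (Bourgade–Huang).** *Consider a sequence of such functions, with deterministic numbers of points. Suppose that, for every $m\ge0$,*
$$\mathcal L_\omega\Big(\prod_{a=1}^ms(w_a)\Big)\to0$$
*uniformly for $w,w_1,\dots,w_m$ in compact subsets of $\mathbb C\setminus\mathbb R$. If $\omega=-1$, then $\sum\delta_{x_j}$ converges vaguely in distribution to $\mathrm{Sine}_1$ with intensity $1/\pi$. If $\omega=w$, it converges in the same sense to $\mathrm{Airy}_1$.*

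## 3. Cumulant calculus and diagrams

### 3.1. Expansion in one column

Put $v=v_1$, $P'=P-vv^*$, $\Pi=I-P'$ and $N'=N-d+1$. Given the other columns, $v$ is uniform on the unit sphere of the range of $\Pi$. Lemma 2.1 also applies to $P'$.

Let $(J_\alpha)$ be an orthonormal basis of $\mathcal H_N$, with directional derivatives $\partial_\alpha$. Define the matrix of commuting differential operators
$$\nabla=\sum_\alpha\Pi J_\alpha\Pi\,\partial_\alpha ,$$
in which $\Pi$ is held constant. For an integer partition $\lambda$, put $\mathfrak p_\lambda=\prod_i\operatorname{tr}\nabla^{\lambda_i}$.

**Lemma 3.1.** *Let $\mathcal A$ be a smooth $M_N(\mathbb C)$-valued function of $P$, and fix $K\ge4$. Then*
$$\frac\nu N\mathbb E\operatorname{Tr}(P\mathcal A)=\frac{\nu d}N\,\mathbb E\Big[\operatorname{tr}\mathcal A+\sum_{r=1}^{K-1}\sum_{j+|\lambda|=r}c_{j,\lambda}\operatorname{tr}(\Pi\nabla^j\mathfrak p_\lambda\mathcal A)+\mathcal R_K\Big].\tag{3.1}$$
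*The coefficients of order $r$ are deterministic and $O(N^{-r})$, and $c_{r,\emptyset}=N'^{-r}(1+O(N^{-1}))$. The remainder is a combination, with coefficients $O(N^{-K})$, of boundedly many similar expressions of order at most $K$. In these, some traces are replaced by the vector state $\langle v,\cdot\,v\rangle$.*

*Proof.* Write $v=\xi/|\xi|$, with $\xi$ standard Gaussian in the range of $\Pi$. In an orthonormal basis $(e_a)$ of that range,
$$\partial(vv^*)/\partial\xi_a=|\xi|^{-1}(\Pi-vv^*)e_av^* .$$
For a smooth matrix function $B$ of $vv^*$, Gaussian integration by parts in $\mathbb E\langle\xi,B\xi\rangle$ gives
$$N'\,\mathbb E\langle v,Bv\rangle=\mathbb E\operatorname{Tr}\Pi B+\sum_\alpha\mathbb E\langle v,J_\alpha(\Pi-vv^*)(\partial_\alpha B)v\rangle .$$

Consider a product of traces and vector states of powers of $\nabla$, one of which carries $\mathcal A$. Apply this identity to a state $\langle v,Yv\rangle$, choosing the one that carries $\mathcal A$ if there is one. Three kinds of terms appear.

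- The state is replaced by $N'^{-1}\operatorname{Tr}\Pi Y$.
- The derivative falls on $\mathcal A$, and the state becomes $N'^{-1}\big(\langle v,\nabla Yv\rangle-\langle v,\nabla v\rangle\langle v,Yv\rangle\big)$.
- The derivative falls on another state $\langle v,Y'v\rangle$, and the pair becomes $N'^{-1}\big(\langle v,Y'\Pi Yv\rangle-\langle v,Y'v\rangle\langle v,Yv\rangle\big)$.

The first operation removes a state. The other two gain a factor $1/N'$ and raise the order by at most one. Start from $\langle v,\mathcal Av\rangle$ and iterate, until no state remains or $K$ factors have been gained. There is exactly one way to reach a single trace of order $r$ with only $r$ gains, which gives $c_{r,\emptyset}$.

The term of order zero is $N'^{-1}\mathbb E(\operatorname{Tr}\mathcal A-\operatorname{Tr}P'\mathcal A)$. By exchangeability,
$$\mathbb E\operatorname{Tr}P'\mathcal A=(d-1)\mathbb E\langle v,\mathcal Av\rangle,\qquad \mathbb E\operatorname{Tr}P\mathcal A=d\,\mathbb E\langle v,\mathcal Av\rangle .$$
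Moving the $P'$ term to the left proves (3.1). ∎

### 3.2. Estimates for diagrams

A *letter* is an operator $U_j\otimes I$ or $I\otimes W_j$. A *diagram* with $m$ indices is a sum
$$\sum_{j_1,\dots,j_m}\omega^1_{j_1}\cdots\omega^m_{j_m}\prod(\text{normalized traces or vector states of words}),\qquad |\omega^a_j|\le C|y_j| .$$
Each index occurs in exactly two letters. The words may also contain $\Pi$ and *inserted matrices* $B_i$ that do not depend on the indices.

Assign exponents $p_i$ to the inserted matrices, with $\sum1/p_i\le1$ within each trace and $p_i=\infty$ in vector states. We call $C\theta^m\prod\|B_i\|_{p_i}$ the *basic bound*.

**Lemma 3.2.** *Let $z\in\mathbf S$. On the event of Lemma 2.1, the following hold.*

(a) *Every diagram satisfies the basic bound.*

(b) *If a trace has no inserted matrix, replacing its $\Pi$'s by $I$ causes an error of at most $C/n$ times the basic bound. The factor is $Cn^{-1/2}$ if its inserted matrices have the form $B_i\otimes I$ and all lie between two cyclically consecutive $\Pi$'s.*

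(c) *Each factor $\operatorname{tr}U_j$ or $\operatorname{tr}W_j$ improves the basic bound by $C\sqrt\chi/n$. Each trace $\operatorname{tr}(\Pi(U_j\otimes W_l))$ improves it by $C/n$.*

(d) *Suppose that the diagram has no $\Pi$ and no vector state, and that the inserted matrices act on single tensor factors. Split each trace into its $\mathbb C^n$ and $\mathbb C^k$ factors. Each factor that has no inserted matrix, and has a letter whose partner lies in another factor, improves the basic bound by $C(N\eta)^{-1/2}$.*

*Proof.* (a) By multilinear interpolation, we may assume that each trace has one matrix with exponent $1$ (possibly $I$) and that all other exponents are infinite. Cyclicity and the singular value decomposition then reduce the claim to a product of matrix elements between unit vectors. Regard this product as one matrix element on a tensor product space.

Attach an auxiliary space $\ell^2$ to each index. Replace its right letter $A_j$ by the column $\sum|\omega_j|^{1/2}A_j\otimes e_j$, and its left letter by the corresponding row, which also carries the phases. This reproduces the sum over $j$. Both operators have norm at most $C\theta^{1/2}$, so (a) follows.

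(b) The first claim follows by telescoping, since $\|P'\|_1\le d/N$.

For the second, telescope leftwards from the block of inserted matrices. In each error term, no $\Pi$ separates $P'$ from that block. At an interpolation endpoint we may take $B_i=xx'^*$, with $x,x'$ unit vectors. Commute the $W$-letters lying between $P'$ and $B_i$ to the right of $B_i$. The trace becomes
$$N^{-1}\sum_{l=1}^k\langle x'\otimes e_l,\;Y_2P'Y_1(x\otimes e_l)\rangle,$$
where $Y_1$ acts trivially on $\mathbb C^k$. Apply this word first in the construction of (a). Then $Y_1$ produces $\zeta\otimes e_l$, with $\zeta$ independent of $l$, and
$$\sum_l\|P'(\zeta\otimes e_l)\|^2\le\|\operatorname{Tr}_kP'\|\,\|\zeta\|^2\le C\|\zeta\|^2 .$$
By Cauchy–Schwarz, the sum over $l$ costs $C\sqrt k$ instead of $k$.

(c) The scalar letter $\operatorname{tr}U_j=n^{-1/2}\langle e,\psi_j\rangle$ gives a column of norm at most $C(\chi/n)^{1/2}$. For the second claim, write $\Pi=I-P'$ and use (b) and $\chi\le Cn$.

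(d) Give each letter the weight $|\omega_j|^{1/2}$, and sum inside each factor over the indices internal to it. Each factor becomes a tensor, and each remaining index is shared by two tensors. By Cauchy–Schwarz, the diagram is at most the product of their $\ell^2$ norms. Each squared norm is again a diagram, so (a) recovers the basic bound.

For a factor $\operatorname{tr}(W_jY)$ in which $j$ is not internal, (2.1) gives
$$\sum_j|\omega_j|\,|\operatorname{tr}W_jY|^2\le C(k\eta)^{-1}\operatorname{tr}Y^*Y .$$
Applying (a) to the right side, the cost $\theta$ of the index $j$ has become $C/(k\eta)\le C\theta/(N\eta)$. The same argument applies to $U_j$. ∎

### 3.3. Power counting

The derivative of the resolvent is
$$\partial_\alpha G=-\nu\sum_{j,l}y_jy_l\operatorname{Tr}\big[J_\alpha(U_j\otimes W_l+U_l\otimes W_j)\big]\,\psi_j\psi_l^T .$$
Hence a derivative falling on $G$ adds one index and replaces $\nabla$ by $-\nu\,\Pi(U_j\otimes W_l+U_l\otimes W_j)\Pi$. The first derivative falling on $\operatorname{Tr}G$ creates one index, of weight $y_j^2$, and replaces $\nabla$ by $-2\nu\,\Pi(U_j\otimes W_j)\Pi$. Further derivatives leave exactly one squared weight for that trace, and $|y_j|^2\le|y_j|/\eta$.

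Take $\mathcal A=(B\otimes I)\widehat G$, where $B$ is a product of factors built from $g_1$, $u$ and their adjoints. Every term of (3.1) is then a sum of diagrams. Since $\nu\asymp n^{1/2}$, a term of order $r$ is bounded by
$$C\,\Theta^{r+1}n^{(1-r)/2},\tag{3.2}$$
multiplied by $C\Theta$ for each differentiated $g_1$, by $C/(N\eta)$ for each differentiated $u$, and by the norms of the undifferentiated factors.

The remainder gains $(\Theta n^{-1/2})^K$. Below we always have $\Theta\le n^{1/10}$ w.o.p., so the remainder is smaller than any prescribed power of $n$ when $K$ is large.

## 4. Partial traces and the Bell directions

### 4.1. The partial traces are almost scalar

**Proposition 4.1.** *On $\mathbf S$ we have $\Theta\prec1$. Fix $\varepsilon>0$ and put $\phi=n^{-1/4}+(N\eta)^{-1/2}$. If $\eta\ge N^{-1+\varepsilon}$, then $\|g_i\|\le C$ w.o.p., and*
$$\|g_i-u_iI\|+\big|(u+z/2)^2-\Delta(z)\big|\prec\phi .$$

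*Proof.* Put $\Lambda=\frac nk+(z+u_2)g_1$. Suppose first that $\Theta\le\Theta_0$ w.o.p., where $\Theta_0\le n^{1/10}$ is deterministic and $\phi_0:=\Theta_0^3\phi\le1$. We claim that
$$\|\Lambda\|\prec\phi_0.\tag{4.1}$$

Apply (2.2) and (3.1) with $B=\Lambda^*(\Lambda\Lambda^*)^{p-1}$. In a term of order $r$, let $\ell\le r$ be the number of differentiated factors of $B$. Each costs at most $C\Theta^2$. Insert the other factors with Schatten exponent $2p-1-\ell$. We show that, with one exception, the term is at most
$$C\phi_0^{r+1}\operatorname{tr}|\Lambda|^{2p-1-\ell}.\tag{4.2}$$
In the following list we omit powers of $\Theta$.

*Order 0.* By Lemma 3.2(c) and (2.5), the coefficient is at most $C\sqrt{\chi/n}\le C\phi$.

*Order 1.* The term containing $\mathfrak p_1$ gains $1/n$. In the other term, replace $\Pi$ by $I$ at cost $n^{-1/2}\le\phi^2$. The $\mathbb C^k$ factor is then $\operatorname{tr}(W_jW_l)$.

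If its two letters carry distinct indices, (2.1) merges these indices into one, with weight at most $C|y_j|/(k\eta)$. This gains $C/(N\eta)\le C\phi^2$. The two letters carry the same index in exactly one diagram, the exception, whose value is
$$-(1+O(n^{-1}))\,u_2\operatorname{tr}(g_1B).$$

*Order 2.* Replace all $\Pi$'s by $I$, gaining $n^{-1/2}$ in the error. There are three $W$-letters, so some $\mathbb C^k$ factor has an odd number of them, and Lemma 3.2(d) applies. The coefficient is at most $Cn^{-1/2}(n^{-1/2}+(N\eta)^{-1/2})\le C\phi^3$.

*Order $r\ge3$.* Here $n^{(1-r)/2}\le\phi^{r+1}$.

Moving the exceptional term to the left produces $\mathbb E\operatorname{tr}(\Lambda B)=\mathbb E\operatorname{tr}|\Lambda|^{2p}$. By (4.2) and Young's inequality, this is at most $C\phi_0^{2p}$. Since $\|\Lambda\|^{2p}\le n\operatorname{tr}|\Lambda|^{2p}$ and $p$ is arbitrary, (4.1) follows. The same estimate holds with $n$ and $k$ exchanged.

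We now remove the assumption on $\Theta$, by induction on scales. Let $\kappa=\min(\varepsilon,1/4)/10$. Suppose that $\|g_i(E+i\eta')\|\le C_1$ w.o.p. for $\eta'\ge n^\kappa\eta$; for $\eta'\ge1$ this is trivial. The positive matrix $\eta\operatorname{Im}g_i(E+i\eta)$ increases with $\eta$, and
$$|y_j|\le C+C\sum_{m\ge0:\;2^m\eta\le1}\operatorname{Im}\frac1{h_j-E-i2^m\eta}.\tag{4.3}$$
Hence $\Theta\le n^{2\kappa}$, and (4.1) gives $\|\Lambda\|=o(1)$ w.o.p.

Taking the trace and using (2.3) gives $|u_i|\le C$. Since $(z+u_2)u_1=-n/k+o(1)$, the number $z+u_2$ is bounded away from zero. Therefore $\|g_1\|\le C_1$, with a constant that does not depend on the step, and likewise for $g_2$. Finitely many steps reach $\eta=N^{-1+\varepsilon}$.

As $\varepsilon$ is arbitrary, monotonicity and (4.3) give $\Theta\prec1$ on all of $\mathbf S$. Finally, apply (4.1) again and use $g_1-u_1I=(\Lambda-\operatorname{tr}\Lambda)/(z+u_2)$. ∎

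### 4.2. Overlaps with the Bell directions

The bound (2.5) is slightly too weak at the edge. We improve it by an estimate at a larger scale.

**Proposition 4.2.** *On $\mathbf S$ we have $\chi\prec n^{-1/2}+n^{-5/4}\eta^{-1}$.*

*Proof.* Write $G_{ef}=\langle e,Gf\rangle$, and similarly for $G_{ee}$ and $G_{ff}$. Work at $z=E+in^{-1/4}$. By (2.5), $\|Gf\|\le Cn^{-1/4}$ and $|G_{ef}|\le Cn^{-1/2}$.

Write $Gf=(\zeta_1,\zeta_2)$. Then $zG_{ef}=\nu\operatorname{Tr}(P(e\otimes\zeta_2))$. Apply $N$ times (3.1) to $\mathcal A=e\otimes\zeta_2$. The term of order zero is $\mu\,\mathbb EG_{ff}$.

In the other terms, keep the last vector $Gf$ as an inserted matrix, with exponent $2$. Its normalized norm is at most $Cn^{-1/2}\|Gf\|$, and $e$ is the scalar $n^{-1/2}$. A term of order $r$ is thus $\prec n^{(1-r)/2}\|Gf\|$. For $r\ge2$, this is $\prec n^{-3/4}$.

For $r=1$, replacing $\Pi$ by $I$ causes an error $\prec n^{-3/4}$, because $\|P'\|_2\le Cn^{-1/2}$. One of the resulting diagrams is $O(|u_2G_{ef}|)$. Each of the others has a factor consisting of one letter, and Lemma 3.2(d) gains $(N\eta)^{-1/2}\le Cn^{-1/2}$. It follows that $|\mathbb EG_{ff}|\prec1/n$.

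As a function of $V$, the quantity $G_{ff}$ has gradient at most $C\nu\|Gf\|^2\le C$ w.o.p. By (2.6), $G_{ff}\prec1/n$. By symmetry, $G_{ee}\prec1/n$.

Taking imaginary parts, the spectral measures of $e$ and $f$ give mass $\prec n^{-5/4}$ to $[E-n^{-1/4},E+n^{-1/4}]$. For general $\eta$, use $|y_j|\le1/\eta$ on this interval. Outside it, (2.4) shows that the contribution to $\chi$ is $O(n^{-1/2})$. ∎

## 5. Loop equations

For a center $E_0$ and a scale $\varrho$, put
$$z=E_0+\frac w\varrho,\qquad s(w)=\frac{\operatorname{Tr}G(z)+Nz}{\varrho},\qquad \omega=\frac{4N^2\Delta(z)}{\varrho^2}.$$
The function $s$ has the form considered in Section 2.4, with $x_j=\varrho(h_j-E_0)$. By (2.3),
$$s^2-\omega=4N^2\varrho^{-2}(\sigma+zu+u_1u_2).$$
Write $w=x+i\tau$ with $\tau>0$; the lower half-plane follows by conjugation. Fix $A$. We consider two regimes.

**Bulk.** The center $E_0$ stays a fixed distance inside $(L_-,L)$, and $\varrho=2N\sqrt{-\Delta(E_0)}$. We take $|w|\le A$ and $\tau\ge1/A$. Then $\omega=-1+o(1)$.

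**Edge.** Here $E_0=L$ and $\varrho=(8N^2/L)^{1/3}\asymp n^{4/3}$. We take $-A\le x\le C_0\varrho$ and $1/A\le\tau\le\log n$. Since $\Delta'(L)=2/L$, we have $\omega=w(1+O(|w|/\varrho))$.

In both regimes we assume that $|\operatorname{Im}w_a|\ge1/A$, and that $w_a$ or $\bar w_a$ lies within distance $2A$ of $w$. The weights $|y_j|$ at all the corresponding points $z_a$ are then comparable.

Let $F$ be a polynomial of fixed degree in the $s(w_a)$, with coefficients bounded by a power of $n$. Let $F_\ell$ be the sum of the moduli of its partial derivatives of order $\ell$. Define
$$X_1=\sum_{j,l}y_jy_l\operatorname{Tr}(U_jU_lU_jU_l),$$
and define $X_2$ in the same way from the $W_j$. Put
$$\Xi=\frac{|X_1|+|X_2|}{\varrho^{2}},\qquad \mathcal M=1+|s(w)|+|w|^{1/2}.$$

**Proposition 5.1.** *In the bulk, $\mathcal L_\omega(\prod_as(w_a))=o(1)$ uniformly. At the edge,*
$$|\mathcal L_\omega(F)|\le C\,\mathbb E[\Xi|F|]+C\sum_{\ell\ge0}n^{-(\ell+1)/100}\,\mathbb E[\mathcal MF_\ell]+O(n^{-1}).\tag{5.1}$$

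*Proof.* Apply (3.1) to $\mathcal A=F\widehat G$. The left side is $\mathbb E[(\sigma+zu)F]$. A differentiated $s(w_a)$ carries the weight $y_j^2/\varrho=O(|y_j|)$. Hence a term of order $r$ is $\prec n^{(1-r)/2}F_\ell$ for some $\ell\le r$. We omit $F_\ell$ from the error bounds below.

**Step 1: the Gaussian terms.** The term of order zero is $\mu G_{ef}F/N=O(n^{-3/2}\chi)$. The term of order one containing $\mathfrak p_1$ is $\prec n^{-2}$, by two applications of Lemma 3.2(c). The other term of order one is
$$-\frac{1+O(N^{-1})}{\gamma NN'}\Big[(T_1+T_2)F+\frac2\varrho\sum_aT_{3,a}\,\partial_aF\Big],\tag{5.2}$$
where, with $\widehat G'=\partial_z\widehat G$,
$$\begin{aligned}
T_1&=\sum y_jy_l\operatorname{Tr}\big[\Pi(U_j\otimes W_l)\Pi(U_j\otimes W_l)\big],\\
T_2&=\sum y_jy_l\operatorname{Tr}\big[\Pi(U_l\otimes W_j)\Pi(U_j\otimes W_l)\big],\\
T_{3,a}&=\operatorname{Tr}\big[\Pi\widehat G'(z_a)\Pi\widehat G(z)\big].
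\end{aligned}$$

If $\Pi$ is replaced by $I$, these become $N^2u_1u_2$, $\operatorname{Tr}\widehat G^2$ and $\partial_{z_a}\operatorname{Tr}\widehat G(z)\widehat G(z_a)$. By the choice of eigenbasis,
$$\operatorname{Tr}\widehat G(z)\widehat G(z_a)=\frac14\operatorname{Tr}G(z)G(z_a)-\frac14\sum_jy_j(z)y_{j^*}(z_a).$$
Since $\operatorname{Re}z\ge c_0$, one of $|y_j|$, $|y_{j^*}|$ is bounded. The last sum is therefore $O(\sum|y_j|)\prec N$, and its $z_a$-derivative is $\prec N/\eta$.

Now use the resolvent identity and multiply by $4N^2/\varrho^2$. The main terms from $T_2$ and $T_{3,a}$ become, respectively,
$$-\Big(s'(w)-\frac N{\varrho^2}\Big)F\qquad\text{and}\qquad -2\,\partial_{w_a}\Big(\frac{s(w)-s(w_a)}{w-w_a}\Big)\partial_aF .$$
Together with $T_1$, these give the terms of $\mathcal L_\omega(F)$.

In the bulk, $\varrho\asymp N$ and $|s|\prec1$. Replacing $\Pi$ by $I$ in (5.2) costs $O_\prec(n^{-1})$. All terms of order zero or of order at least two are $\prec n^{-1/2}$. This proves the bulk statement.

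**Step 2: the required edge precision.** At the edge, $N^2/\varrho^2\asymp n^{4/3}$ and $\eta\ge n^{-4/3}/C$. Terms of order $r\ge4$ are already acceptable in (5.1). Call a term of order at most three *negligible* if it is $\prec n^{-17/12}\mathcal M$; such terms are also acceptable.

Put $\Psi=\|G\|_{HS}^2/N^2$. The definitions and Propositions 4.1 and 4.2 give
$$\begin{gathered}
\Psi\le Cn^{-4/3}\mathcal M,\qquad \operatorname{Im}u+|u_1u_2-1|\le Cn^{-2/3}\mathcal M,\\
\|g_i-u_iI\|\prec n^{-1/4},\qquad \chi\prec n^{1/12}.
\end{gathered}$$
In particular, the term of order zero is negligible.

**Step 3: the projections in (5.2).** In $T_1$, write $\Pi=(N'/N)I-P'^\circ$. The scalar parts give $N'^2u_1u_2$. Each mixed part is at most
$$CN\|R(P'^\circ)\|\,\|g_1\|_{HS}\|g_2\|_{HS}\le Cn^{5/2}.$$

For the remaining part, take a singular value decomposition $P'^\circ=\sum\sigma_aA_a\otimes B_a$. The numbers $\sum_jy_j\operatorname{Tr}(A_aU_jA_{a'}U_j)$ have $\ell^2$ norm at most $\|\sum y_jU_j\otimes U_j\|_{HS}\le\|G\|_{HS}$, and similarly on $\mathbb C^k$. This part is therefore at most $Cn^{-1}\|G\|_{HS}^2$. Up to negligible terms, $T_1$ contributes
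$$-\frac{1-d/N}\gamma\,u_1u_2F .\tag{5.3}$$

Transposing the second tensor factor gives $T_2=\operatorname{Tr}(\Pi^\Gamma\widehat G^\Gamma\Pi^\Gamma\widehat G^\Gamma)$. Since $\|\Pi^\Gamma-I\|\le Cn^{-1/2}$, replacing $\Pi$ by $I$ costs $Cn^{-1/2}\Psi$, which is negligible.

For $T_{3,a}$, factor $\widehat G'(z_a)$ as a row of $U$-letters times a column of $W$-letters. This gives
$$\|P'\widehat G'(z_a)\|_{HS}^2\le C\operatorname{Tr}\Big[P'\sum|y_j|^2U_j^2\otimes I\Big]\,\Big\|\sum|y_j|^2W_j^2\Big\|\le C\|G\|_{HS}^2\,\frac{n\|\operatorname{Im}g_2\|}\eta .$$
The same bound holds with $P'$ on the right. Also, $\|\widehat G\|\le\theta$ and $P'$ has rank less than $d$. The error from replacing $\Pi$ by $I$ is thus
$$\prec n^{-1}\sqrt{\operatorname{Im}u\,(\operatorname{Im}u+n^{-1/4})}\le Cn^{-35/24}\mathcal M,$$
which is negligible. For $T_2$ and $T_{3,a}$, the prefactor in (5.2) may be replaced by $-N^{-2}$, at cost $C\Psi/n$.

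**Step 4: order two.** In orders two and three, replacing $\Pi$ by $I$ costs $O_\prec(n^{-3/2})$. By Lemma 3.2(c), the same bound holds for any term with a trace $\operatorname{tr}(\Pi(U_j\otimes W_l))$.

In order two, only a single trace remains. It is a product of unnormalized traces of three $U$-letters and of three $W$-letters, with prefactor $O(n^{-11/2})$. Either all three indices join the two factors, or exactly one does.

In the first case, use $2|y_iy_j|\le|y_i|^2+|y_j|^2$ and (2.1) to obtain
$$\sum_{i,j,l}|y_iy_jy_l|\,|\operatorname{Tr}U_iU_jU_l|^2\le\theta\|G\|_{HS}^2 .$$
The same holds for the $W$-letters. By Cauchy–Schwarz, the contribution is $\prec n^{-1/2}\Psi$.

In the second case, the sum has the form
$$N\sum_j\omega_j\operatorname{Tr}(\tilde g_1U_j)\operatorname{Tr}(\tilde g_2W_j),$$
where $\tilde g_i$ is $g_i$ or $\varrho^{-1}\partial_zg_i$, evaluated at $z$ or at some $z_a$. By Proposition 4.1 and Cauchy's formula, $\tilde g_i$ is a bounded scalar plus a matrix of norm $\prec n^{-1/4}$. By (2.1), the contribution is
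$$\prec n^{-5/2}(\chi+n^{-1/2}\eta^{-1})\prec n^{-5/3}.$$
Both cases are negligible.

**Step 5: order three.** The basic size is now $n^{-1}$. Suppose that $F$ is differentiated. Fix an index with squared weight, and treat its two letters as inserted matrices with exponent $2$. The cost $\theta$ of that index becomes
$$Cn^{-1}\sum|y_j|^2/\varrho\le Cn^{1/3}\mathcal M .$$
The term is then $\prec n^{-5/3}\mathcal M$.

Suppose that $F$ is not differentiated. If an index joins two different factors, Lemma 3.2(d) gains $(N\eta)^{-1}\le Cn^{-2/3}$. This covers the terms with two traces, since the four pairs of letters are linked cyclically by the indices.

The remaining terms have one trace, with every index internal to a factor. Their four pairs of letters are
$$U_i\otimes W_j,\qquad U_l\otimes W_j,\qquad U_l\otimes W_m,\qquad U_i\otimes W_m,$$
and each of the six cyclic orders occurs once. In two orders both pairings are noncrossing. In the other four, exactly one is crossing. Their sum is
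$$-\frac{2+O(n^{-1})}{dN^3}\Big[N^3\operatorname{tr}g_1^2\operatorname{tr}g_2^2+nN\,X_1\operatorname{tr}g_2^2+kN\,X_2\operatorname{tr}g_1^2\Big]F .$$

After rescaling, the last two terms are $O(\Xi|F|)$. Since $\operatorname{tr}g_i^2=u_i^2+O_\prec(n^{-1/2})$, the first is $-\frac2d(u_1u_2)^2F$, up to a negligible error. Adding (5.3) and using the definition of $\gamma$, we obtain
$$\Big[-u_1u_2-\frac2d\,u_1u_2(u_1u_2-1)+O(n^{-2})\Big]F .$$
The second term in the bracket is $O(n^{-5/3}\mathcal M)$. This proves (5.1). ∎

The last cancellation determines the value of $\gamma$. The term $-d/N$ comes from the orthogonality of the columns of $V$, and the term $2/d$ comes from the two noncrossing orders.

## 6. Eigenvalue statistics

### 6.1. Moments and absence of outliers

We first bound $\Xi$. For weights $y,y'$, let
$$X(y,y')=\sum y_jy_l'\operatorname{Tr}(U_jU_lU_jU_l).$$
This is a complete contraction of $\sum y_jU_j\otimes U_j$ with $\sum y_l'U_l\otimes U_l$. Moreover, $|\operatorname{Tr}(U_jU_lU_jU_l)|\le\operatorname{Tr}(U_j^2U_l^2)$. Hence
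$$|X(y,y')|\le\|y\|_{\ell^2}\|y'\|_{\ell^2},\qquad |X(y,y')|\le\|y\|_{\ell^1}\Big\|\sum|y_l'|U_l^2\Big\|.\tag{6.1}$$
The same bounds hold for the $W_j$. The first gives $\Xi\le C\operatorname{Im}s(w)/\tau$.

The next argument follows the use of loop equations in [4].

**Proposition 6.1.** *In the edge regime, $\|s(w)\|_{L^p}\le C_p(1+|w|^{1/2})$ for every $p$. Moreover, for every $q>0$ and all $t\ge1$,*
$$\mathbb P\big(\varrho(h_2-L)>t\big)\le C_q(t^{-q}+n^{-q}).\tag{6.2}$$

*Proof.* Put $Q=s^2-\omega$, and take $F=Q^{p-1}\overline Q^{\,p}$ in (5.1). This is a polynomial in $s(w)$ and $s(\bar w)$. The quantities $s'$, $\Xi$ and the differentiated difference quotients are all $O(\operatorname{Im}s)$. Furthermore,
$$F_1\le C|s||Q|^{2p-2},\qquad F_\ell\le C\sum_{m\le\min(\ell,2p-1)}\mathcal M^m|Q|^{2p-1-m}.$$
Young's inequality gives
$$\|Q\|_{L^{2p}}\le C\Big(1+\big\|(|s|\operatorname{Im}s)^{1/2}\big\|_{L^{2p}}+n^{-1/100}\|\mathcal M\|_{L^{2p}}\Big).\tag{6.3}$$
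Since $|s|\le|Q|^{1/2}+C|w|^{1/2}$, the first claim follows.

Now take $\tau=1$ and $x\ge1$. The formula for $\Delta$ gives $\operatorname{Re}\omega\ge x/C$ and $|\operatorname{Im}\omega|\le C$. From $s^2=\omega+Q$ we deduce
$$|\operatorname{Re}s|\operatorname{Im}s+(\operatorname{Im}s)^2\le C(1+|Q|).$$
Thus (6.3) improves to $\|Q\|_{L^{2p}}\le C(1+n^{-1/100}\sqrt x)$.

If some $x_j$ lies in $[x-1,x+1]$, then $\operatorname{Im}s\ge1/2$, and so $|\operatorname{Re}s|\le C(1+|Q|)$. Comparing real parts in $s^2=\omega+Q$ gives $1+|Q|\ge\sqrt x/C$. By Markov's inequality, this event has probability at most $C(x^{-p}+n^{-p/50})$.

Sum over the integers $x$ with $\lfloor t\rfloor\le x\le C_0\varrho$, with $p$ large. Since $h_2\le C_0$ w.o.p., this proves (6.2). ∎

### 6.2. Proof of Theorem 1.2

**Part 3.** Choose $E_0^2=nx_0/(k\gamma)$. Proposition 5.1 and Theorem 2.2 show that the points $\varrho(h_j-E_0)$ converge to $\mathrm{Sine}_1$. We have $k^2\lambda_j=\gamma(k/n)h_j^2$, and (2.3) gives
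$$\frac{\varrho}{2\gamma(k/n)E_0}\sim\pi n^2\rho(x_0).$$
The change of variables therefore tends to the identity on compact sets, which proves part 3.

**Part 2.** Let $w$ and the $w_a$ range over a compact subset of $\mathbb C\setminus\mathbb R$, and take $F=\prod s(w_a)$. By Proposition 6.1, all moments of $\mathcal M$ and $F_\ell$ are bounded. In view of (5.1), it remains to show that $\Xi\to0$ in $L^2$.

Put $Y=\log n$. Split the weights $y_j$ according to whether $|x_j-x|\le Y$. The near part has $\ell^1$ norm at most $C\varrho Y\operatorname{Im}s(w)$. The far part has squared $\ell^2$ norm at most $C\varrho^2Y^{-1}\operatorname{Im}s(x+iY)$. By (6.1),
$$\Xi\le C\,\frac{\theta Y}\varrho\operatorname{Im}s(w)+\frac CY\operatorname{Im}s(x+iY).$$
Since $\theta/\varrho\prec n^{-1/3}$, Proposition 6.1 gives $\|\Xi\|_{L^2}=O(Y^{-1/2})$.

Theorem 2.2 now shows that the points $\varrho(h_j-L)$ converge vaguely to $\mathrm{Airy}_1$. The point with $j=1$ tends to infinity, and by (6.2) no other point escapes to the right. Hence $(\varrho(h_{j+1}-L))_{j\le m}$ converges to the first $m$ points of that process. Part 2 follows from
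$$N^2\lambda_j=\gamma Nh_j^2,\qquad NL^2=(n+k)^2,\qquad \frac{2NL}\varrho=(n+k)\Big(\frac1n+\frac1k\Big)^{1/3}.$$

**Part 1.** The vectors $H^\circ e$ and $H^\circ f$ are orthogonal to both $e$ and $f$. Second order perturbation theory at the simple eigenvalue $\mu$ of $\mu(ef^T+fe^T)$ gives, w.o.p.,
$$h_1^2=\mu^2+\|H^\circ e\|^2+\|H^\circ f\|^2+O(\mu^{-1}).$$

By unitary invariance, each of the $N^2-1$ traceless coordinates of $P$ has variance $d(1-d/N)/(N^2-1)$. Therefore
$$\mathbb E\|H^\circ f\|^2=\frac nk+O(n^{-1}),\qquad \mathbb E\|H^\circ e\|^2=\frac kn+O(n^{-1}).$$
Both squared norms have gradient $O(\nu)$ w.o.p., so by (2.6) their fluctuations are $\prec n^{-1/2}$. Multiplying by $\gamma/N$ and applying the Borel–Cantelli lemma gives the expansion of $\lambda_1$.

By (6.2) and the Borel–Cantelli lemma, $\limsup(h_2-L)\le0$ almost surely. For the reverse inequality, fix a small $\varepsilon>0$ and take $z=L-\varepsilon+i/n$. Then $\operatorname{Re}\Delta(z)$ is negative and bounded away from zero. By Proposition 4.1, $\operatorname{Im}u$ is bounded below w.o.p. This is impossible if $h_2\le L-2\varepsilon$, since then $\operatorname{Im}u=O(1/n)$. Hence $h_2-L\to0$ almost surely, which is the claim $k^2\lambda_2\to(1+c)^2$. ∎
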